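\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\rikmu{R^\infty(K,\mu)}
\newcommand\limu{L^\infty(\mu)}
\newcommand\area{{\mathfrak m}}
\newcommand\CT{{\mathcal C}}
\newcommand\Ann{{\mathcal N}}
\newcommand\Wloc{W^{1,1}_{\mathrm{loc}}}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Division of Cauchy Transforms]{Division of Cauchy Transforms and
Invertibility in $R^\infty(K,\mu)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a finite positive measure on a compact set $K\subset\C,$ and let
$\rikmu$ be the weak-star closed subalgebra of $\limu$ generated by the rational
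functions without poles on $K.$ L. Yang proved the conjecture of J. Dudziak
that, when this algebra is pure, its invertible elements are those whose image
under Chaumat's map is bounded away from zero on the envelope. We give a short
proof based on the Calder\'on--Zygmund decomposition and the chain rule. It does
not use analytic capacity, Vitushkin's approximation scheme, or Chaumat's theorem.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Given a Borel set $B\subset\C,$ we write $M_0(B)$ for the complex Borel measures
whose support is a compact subset of $B,$ and $M_0^+(B)$ for the positive ones.
The restriction of a measure $\nu$ to a Borel set $A$ is $\nu_A.$ Area measure
is denoted by $\area,$ and $\D(a,r)$ is the open disk of center $a$ and radius $r.$

Fix a compact set $K\subset \C$ and $\mu\in M_0^+(K).$ Let $\Rat(K)$ be the
algebra of rational functions having no pole on $K.$ Its weak-star closure in
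$\limu$ is a Banach algebra, denoted by $\rikmu.$ This algebra is {\em pure} if
it has no non-trivial $L^\infty$ summand, that is, if the inclusion
$L^\infty(\mu_\Delta)\subset\rikmu$ holds only for Borel sets $\Delta$ with
$\mu(\Delta)=0.$ Here functions on $\Delta$ are extended by zero.

A point $\lambda\in K$ belongs to the {\em envelope} $E$ if some
$\mu_\lambda\in M_0(K)$ satisfies
\begin{equation}\label{Envelope}
\mu_\lambda\ll\mu,\quad \mu_\lambda(\{\lambda\})=0,\quad
\int r\,d\mu_\lambda=r(\lambda)\ \text{ for } r\in\Rat(K).
\end{equation}
{\em Chaumat's map} $\rho$ sends $f\in\rikmu$ to the function
$\rho(f)(\lambda)=\int f\,d\mu_\lambda$ on $E.$ By weak-star density, all measures
satisfying \eqref{Envelope} give the same value. We refer to \cite{cha74} and
\cite[Chapter VI]{conway} for background.

The purpose of this paper is to give a short proof of the following theorem of
L. Yang \cite[Theorem 1.1]{y23}, which settled conjecture $\diamond$ of
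J. Dudziak \cite[page 386]{dud84}.

\begin{theorem}\label{InvTheorem}
Assume that $K\subset\C$ is compact, $\mu\in M_0^+(K),$ and $\rikmu$ is pure.
A function $f\in\rikmu$ has an inverse in $\rikmu$ if and only if, for some
$\epsilon_f>0,$
\[
|\rho(f)(z)|\ge\epsilon_f\quad\text{for $\area$-almost all } z\in E.
\]
\end{theorem}

The conjecture comes from operator theory. Let $S$ be a subnormal operator, let
$\mu$ be a scalar-valued spectral measure of its minimal normal extension, and
assume that $R^\infty(\sigma(S),\mu)$ is pure. The functional calculus
$f\mapsto f(S)$ is a unital homomorphism on this algebra, so Theorem
\ref{InvTheorem} gives $\sigma(f(S))\subset\overline{\rho(f)(E)}.$ For the
corresponding statement about the essential spectrum, see
\cite[Corollary IV.6]{dud84} and \cite[Corollary 1.2]{y23}.

The only earlier proof of Theorem \ref{InvTheorem} that we know is the one in
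\cite{y23}. It reduces to $\mu=\area_E$ by Chaumat's theorem \cite{cha74},
characterizes the members of the algebra by estimates involving analytic
capacity, and verifies these estimates for $1/f.$ This requires Tolsa's theorems
on analytic capacity \cite{Tol03}, curvature of measures, and an adaptation of
Paramonov's version \cite{p95} of the Vitushkin scheme.

We need none of these tools, because we do not construct approximants to $1/f.$
We show instead that each annihilating measure $\nu$ can be divided by $f.$ The
Cauchy transforms $u$ of $\nu$ and $v$ of $f\nu$ vanish off $E$ and satisfy
$v=\rho(f)u$ on $E,$ almost everywhere. The transform of $\nu/f$ should therefore
be $u^2/v.$ Now $(a,b)\mapsto a^2/b$ is Lipschitz on the cone $\{|a|\le|b|\}$ and
analytic near each of its non-zero points. So the chain rule suggests that
$\bar\partial(u^2/v)$ is dominated by the measures $\bar\partial u$ and
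$\bar\partial v.$ The only obstacle is that $u$ and $v$ need not be Sobolev
functions, and we remove it by changing them on a set of small area.

Several ingredients are known. The relation $v=\rho(f)u$ comes from the classical
construction of representing measures out of annihilating measures, which goes
back to Bishop, and a version of it is used in \cite[Lemma 7.3]{y23}. The
decomposition and kernel estimates of Section 3 are those of Calder\'on and
Zygmund \cite{cz52}. They were applied to the differentiability of potentials of
measures by Haj\l asz \cite{h96}, by Alberti, Bianchini, and Crippa \cite{abc14},
and by Ambrosio, Ponce, and Rodiac \cite{apr}, and Lemma \ref{Truncation} is a
variant of their arguments. Making a function more regular by changing it on a
small set is the idea of Lipschitz truncation, as in \cite{af84}. Our
contribution is the division theorem (Theorem \ref{Division}) and the reduction
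of Theorem \ref{InvTheorem} to it.

Section 2 lists the textbook facts that we use and proves the relation
$v=\rho(f)u.$ In Section 3 we truncate a Cauchy transform to a Sobolev function.
Section 4 contains the division theorem, from which Theorem \ref{InvTheorem} is
deduced in Section 5.

\section{\textbf{Preliminaries}}

The abbreviation a.e.\ refers to $\area$ unless another measure is named, and
$C_1,C_2,\dots$ are positive absolute constants. A pair $\nu\in M_0(\C)^2$ is
regarded as a $\C^2$-valued measure. Its variation $|\nu|$ is taken with respect
to the Euclidean norm, and $\|\nu\|=|\nu|(\C).$

For $\nu$ in $M_0(\C)$ or $M_0(\C)^2,$ put
\[
\tilde\nu(z)=\int\frac{d|\nu|(w)}{|w-z|},\qquad
\CT(\nu)(z)=\int\frac{d\nu(w)}{w-z}\quad\text{if }\tilde\nu(z)<\infty.
\]
By Fubini's theorem,
\begin{equation}\label{LocalL1}
\int_{\D(a,r)}\tilde\nu\,d\area\le 2\pi r\|\nu\|.
\end{equation}
Hence the Cauchy transform $\CT(\nu)$ is defined a.e.\ and locally integrable. It
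is analytic off $\spt(\nu)$ and tends to zero at infinity.

For an open set $O,$ the space $\Wloc(O)$ consists of the functions (with values
in $\C$ or $\C^2$) that are locally integrable on $O$ together with their first
distributional derivatives. We use the following standard facts.

\begin{itemize}
\item[(A)] As distributions, $\bar\partial\CT(\nu)=-\pi\nu.$ In particular, two
measures whose Cauchy transforms agree a.e.\ are equal. A measure
$\nu\in M_0(K)$ annihilates $\Rat(K)$ if and only if $\CT(\nu)=0$ on
$\C\setminus K.$ See \cite[Section II.8]{gamelin}.

\item[(B)] If $g\in L^2(\area)$ has compact support, then
$\CT(g\area)\in\Wloc(\C)$ and
$\|\partial\CT(g\area)\|_{L^2(\area)}=\pi\|g\|_{L^2(\area)}.$ This is the $L^2$
isometry of the Beurling transform, a consequence of Plancherel's theorem. See
\cite[Chapter 4]{aim}.

\item[(C)] A locally integrable function $V$ is in $\Wloc(O)$ if and only if it
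has a representative that is locally absolutely continuous on almost every
horizontal and vertical line and has locally integrable partial derivatives.
These are then its distributional derivatives, and they vanish a.e.\ on
$\{V=0\}.$ See \cite[Chapter 4]{eg}.
\end{itemize}

Let $\Ann$ be the space of all $\nu\in M_0(K)$ that are absolutely continuous with
respect to $\mu$ and annihilate $\Rat(K).$ By the Hahn--Banach theorem,
\begin{equation}\label{HB}
\rikmu=\Big\{h\in\limu:~\int h\,d\nu=0\text{ for all }\nu\in\Ann\Big\}.
\end{equation}
As $\rikmu$ is an algebra, $f\nu\in\Ann$ whenever $f\in\rikmu$ and $\nu\in\Ann.$

\begin{lemma}\label{Multiplier}
Let $f\in\rikmu$ and $\nu\in\Ann.$ Then

(1) $\CT(\nu)=\CT(f\nu)=0$ a.e.\ on $\C\setminus E;$

(2) $\CT(f\nu)=\rho(f)\,\CT(\nu)$ a.e.\ on $E.$
\end{lemma}

\begin{proof}
Both transforms vanish off $K.$ By \eqref{LocalL1}, it remains to consider points
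$\lambda\in K$ with $\tilde\nu(\lambda)<\infty.$ For such a point,
$\nu_\lambda=(z-\lambda)^{-1}\nu$ is a finite measure, $\nu_\lambda\ll\mu,$ and
$\nu_\lambda(\{\lambda\})=0.$ If $r\in\Rat(K),$ then $\nu$ annihilates
$(r(z)-r(\lambda))/(z-\lambda),$ so
\[
\int r\,d\nu_\lambda=r(\lambda)\,\CT(\nu)(\lambda).
\]
If $\CT(\nu)(\lambda)\ne0,$ then $\nu_\lambda/\CT(\nu)(\lambda)$ satisfies
\eqref{Envelope}, and so $\lambda\in E.$ The same applies to $f\nu\in\Ann,$ which
proves (1). If $\lambda\in E,$ then
$\nu_\lambda-\CT(\nu)(\lambda)\mu_\lambda\in\Ann.$ Integrating $f$ against this
measure gives (2).
\end{proof}

\section{\textbf{Truncation of Cauchy transforms}}

\begin{lemma}\label{Truncation}
Let $\nu\in M_0(\C)^2.$ There are open sets $\Omega_t$ and $\C^2$-valued functions
$U_t\in\Wloc(\C),$ for $t>0,$ with the following properties.

(1) $U_t=\CT(\nu)$ a.e.\ off $\Omega_t,$ and $\area(\Omega_t)\le 9\pi\|\nu\|/t.$

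(2) $\|U_t-\CT(\nu)\|_{L^1(\area)}\to0$ as $t\to\infty.$

(3) $\displaystyle\int_\C|\bar\partial U_t|\,d\area
+\int_{\Omega_t}|\partial U_t|\,d\area\le C_1\|\nu\|.$
\end{lemma}

\begin{proof}
Consider the half-open dyadic squares $Q$ with $|\nu|(Q)>t\,\area(Q).$ Their areas
are less than $\|\nu\|/t,$ so each lies in a maximal one. Let $\{Q_j\}$ be the
maximal squares, with centers $c_j$ and side lengths $\ell_j,$ and let
$F=\C\setminus\bigcup_jQ_j.$ Disjointness and maximality give, respectively,
\begin{equation}\label{Squares}
\sum_j\ell_j^2\le\frac{\|\nu\|}{t}\quad\text{and}\quad
|\nu|(Q_j)\le4t\,\area(Q_j).
\end{equation}
Every dyadic square $Q$ satisfies $|\nu|(Q\cap F)\le t\,\area(Q).$ This inequality
passes to open sets and then to Borel sets, so $\nu_F$ has a density with respect
to $\area$ that is bounded by $t.$

Let $g$ equal this density on $F$ and equal $\nu(Q_j)/\area(Q_j)$ on $Q_j.$ Put
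$\beta_j=(\nu-g\area)_{Q_j}.$ Then $g$ has compact support,
$\nu=g\area+\sum_j\beta_j,$ and
\begin{equation}\label{CZ}
|g|\le4t,\quad \int|g|\,d\area\le\|\nu\|,\quad \beta_j(Q_j)=0,\quad
\sum_j\|\beta_j\|\le2\|\nu\|.
\end{equation}

Fix a smooth function $\varphi:\C\to[0,1]$ that is $0$ on $\D(0,2)$ and $1$ off
$\D(0,3).$ Set $\varphi_j(z)=\varphi((z-c_j)/\ell_j)$ and
$B_j=\varphi_j\CT(\beta_j),$ so that $B_j$ is smooth on $\C.$ Define
\[
U_t=\CT(g\area)+\sum_jB_j,\qquad \Omega_t=\bigcup_j\D(c_j,3\ell_j).
\]
By \eqref{LocalL1} and \eqref{CZ}, the series converges absolutely in $L^1$ of
every disk, and
\[
\CT(\nu)-U_t=\sum_j(1-\varphi_j)\CT(\beta_j).
\]
With \eqref{Squares}, this gives (1). It also gives (2), since by \eqref{LocalL1},
\[
\|\CT(\nu)-U_t\|_{L^1(\area)}\le\sum_j6\pi\ell_j\|\beta_j\|
\le12\pi\|\nu\|^{3/2}t^{-1/2}.
\]

We turn to (3). Let $|z-c_j|\ge2\ell_j.$ For $w\in Q_j$ we have $|w-c_j|\le\ell_j$
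and $|w-z|\ge|z-c_j|/2.$ Because $\beta_j(Q_j)=0,$ we may subtract from the kernels
$(w-z)^{-1}$ and $(w-z)^{-2}$ their values at $w=c_j.$ This yields
\[
|\CT(\beta_j)(z)|\le\frac{2\ell_j\|\beta_j\|}{|z-c_j|^2},\qquad
|\CT(\beta_j)'(z)|\le\frac{6\ell_j\|\beta_j\|}{|z-c_j|^3}.
\]
The gradient of $\varphi_j$ is bounded by $\|\nabla\varphi\|_\infty/\ell_j$ and is
supported in the annulus $2\ell_j\le|z-c_j|\le3\ell_j.$ Therefore,
\begin{equation}\label{BadPart}
\int_\C(|\partial B_j|+|\bar\partial B_j|)\,d\area
\le C_2\int_{|z-c_j|\ge2\ell_j}\frac{\ell_j\|\beta_j\|}{|z-c_j|^3}\,d\area(z)
=\pi C_2\|\beta_j\|.
\end{equation}
The sum of these bounds is at most $2\pi C_2\|\nu\|.$ Together with (B), this shows
that $U_t\in\Wloc(\C).$ Finally,
$\int|\bar\partial\CT(g\area)|\,d\area\le\pi\|\nu\|$ by (A) and \eqref{CZ}, while
the Cauchy--Schwarz inequality, (B), and \eqref{CZ} give
\[
\int_{\Omega_t}|\partial\CT(g\area)|\,d\area
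\le\Big(\frac{9\pi\|\nu\|}{t}\Big)^{1/2}\pi\,(4t\|\nu\|)^{1/2}
=6\pi^{3/2}\|\nu\|.
\]
Adding these estimates to the sum of \eqref{BadPart} over $j$ proves (3).
\end{proof}

\section{\textbf{A division theorem for Cauchy transforms}}

Let $\Gamma=\{(a,b)\in\C^2:~|a|\le|b|\}.$ We give $a^2/b$ the value $0$ at the
vertex $(0,0)$ of this cone. This section is devoted to the following result.

\begin{theorem}\label{Division}
Let $\nu_1,\nu_2\in M_0(\C)$ satisfy $|\CT(\nu_1)|\le|\CT(\nu_2)|$ a.e. Then there
is $\tau\in M_0(\C)$ such that
\[
|\tau|\le C_3(|\nu_1|+|\nu_2|)\quad\text{and}\quad
\CT(\tau)=\frac{\CT(\nu_1)^2}{\CT(\nu_2)}\ \text{ a.e.}
\]
\end{theorem}

We first record the form of the chain rule that is needed.

\begin{lemma}\label{ChainRule}
There is a Lipschitz function $\Phi:\C^2\to\C,$ equal to $a^2/b$ on $\Gamma,$ with
the following property. If $O\subset\C$ is open and $V=(V_1,V_2)\in\Wloc(O),$ then
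$\Phi(V)\in\Wloc(O)$ and
\begin{equation}\label{ChainEq}
|\bar\partial(\Phi(V))|\le
C_4\big(|\bar\partial V|+\chi_{\{V\notin\Gamma\}}|\partial V|\big)
\quad\text{a.e.\ on }O,
\end{equation}
where $\chi_A$ is the characteristic function of $A.$
\end{lemma}

\begin{proof}
Fix a smooth, compactly supported function $\theta$ on $\C$ with
$\theta(\zeta)=\zeta^2$ for $|\zeta|<2.$ Define
\[
\Phi(a,b)=b\,\theta(a/b)\ \text{ for }b\ne0,\qquad \Phi(a,0)=0.
\]
Since $\Phi$ vanishes near each point $(a,0)$ with $a\ne0,$ it is smooth away from
the origin. It is homogeneous of degree one, so its first derivatives are bounded
and it is Lipschitz on $\C^2.$ On the open set $\{|a|<2|b|\},$ which contains
$\Gamma\setminus\{0\},$ it is the analytic function $a^2/b.$

Take the representative of $V$ given by (C). Composition with $\Phi$ preserves
absolute continuity on lines and increases the size of the partial derivatives by
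at most a constant factor. Hence $\Phi(V)\in\Wloc(O),$ and
$\bar\partial(\Phi(V))=0$ a.e.\ on $\{V=0\}.$ At almost every point of $\{V\ne0\},$
the ordinary chain rule along the two coordinate directions gives
\[
\bar\partial(\Phi(V))=\Phi_a(V)\,\bar\partial V_1+\Phi_b(V)\,\bar\partial V_2
+\Phi_{\bar a}(V)\,\overline{\partial V_1}+\Phi_{\bar b}(V)\,\overline{\partial V_2}.
\]
The last two terms vanish where $V\in\Gamma\setminus\{0\},$ and \eqref{ChainEq}
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Division}]
Put $\nu=(\nu_1,\nu_2)$ and $U=\CT(\nu).$ Then $U\in\Gamma$ a.e., so
$\Phi(U)=\CT(\nu_1)^2/\CT(\nu_2)$ a.e. We claim that
\begin{equation}\label{KeyEstimate}
\Big|\int\Phi(U)\,\bar\partial\psi\,d\area\Big|\le C_1C_4\,|\nu|(O)
\end{equation}
for every open set $O\subset\C$ and every $\psi\in C_c^\infty(O)$ with $|\psi|\le1.$

Let $U_t$ and $\Omega_t$ be obtained by applying Lemma \ref{Truncation} to the
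restricted measure $\nu_O.$ The function $H=\CT(\nu_{\C\setminus O})$ is analytic
on $O.$ Hence $V_t=U_t+H$ belongs to $\Wloc(O),$ and on $O$ we have
\[
\bar\partial V_t=\bar\partial U_t,\qquad \partial V_t=\partial U_t+H'.
\]
By Lemma \ref{Truncation} (1), $V_t=U\in\Gamma$ a.e.\ on $O\setminus\Omega_t.$
Integrating by parts and using \eqref{ChainEq} and Lemma \ref{Truncation} (3), we
obtain
\[
\begin{aligned}
\Big|\int\Phi(V_t)\,\bar\partial\psi\,d\area\Big|
&\le C_4\int_{\spt(\psi)}
\big(|\bar\partial U_t|+\chi_{\Omega_t}|\partial U_t+H'|\big)\,d\area\\
&\le C_1C_4\,|\nu|(O)+C_4\,\area(\Omega_t)\sup_{\spt(\psi)}|H'|.
\end{aligned}
\]
Let $t\to\infty.$ Then $\area(\Omega_t)\to0.$ Also $\Phi(V_t)-\Phi(U)\to0$ in
$L^1(\area_O),$ by Lemma \ref{Truncation} (2) and because $\Phi$ is Lipschitz. This
proves \eqref{KeyEstimate}.

By \eqref{KeyEstimate} with $O=\C$ and the Riesz representation theorem, there is a
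finite complex measure $\tau$ with $\bar\partial(\Phi(U))=-\pi\tau.$ Taking the
supremum over $\psi$ in \eqref{KeyEstimate} gives
$\pi|\tau|(O)\le C_1C_4|\nu|(O)$ for every open set $O.$ By outer regularity,
\[
\pi|\tau|\le C_1C_4|\nu|\le C_1C_4(|\nu_1|+|\nu_2|).
\]
In particular, $\tau$ has compact support. By (A) and Weyl's lemma,
$\Phi(U)-\CT(\tau)$ agrees a.e.\ with an entire function. Since
$|\Phi(U)|\le|\CT(\nu_1)|$ a.e., this entire function tends to zero at infinity,
and so it is zero.
\end{proof}

\section{\textbf{Proof of Theorem \ref{InvTheorem}}}

\begin{proof}
$\Rightarrow$: Let $\lambda\in E.$ The functional $h\mapsto\rho(h)(\lambda)$ is
weak-star continuous on $\rikmu,$ and it is unital and multiplicative on $\Rat(K).$
Multiplication is separately weak-star continuous, so the functional is
multiplicative on $\rikmu$ and hence has norm one. If $f$ is invertible, it follows
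that $|\rho(f)(\lambda)|\ge1/\|f^{-1}\|_{\limu}.$

$\Leftarrow$: After multiplying $f$ by a constant, we may assume that
$|\rho(f)|\ge1$ a.e.\ on $E.$ Put $M=C_3(1+\|f\|_{\limu}).$ We claim that for every
$\nu\in\Ann$ there is a measure $\tau$ with
\begin{equation}\label{Quotient}
\tau\in\Ann,\qquad f\tau=\nu,\qquad |\tau|\le M|\nu|.
\end{equation}

By Lemma \ref{Multiplier}, $|\CT(\nu)|\le|\CT(f\nu)|$ a.e.\ on $\C.$ Apply Theorem
\ref{Division} with $\nu_1=\nu$ and $\nu_2=f\nu.$ We get a measure $\tau$ with
$|\tau|\le M|\nu|$ and $\CT(\tau)=\CT(\nu)^2/\CT(f\nu)$ a.e. By Lemma
\ref{Multiplier}, the last identity says that
\begin{equation}\label{TauTransform}
\CT(\tau)=\frac{\CT(\nu)}{\rho(f)}\ \text{ a.e.\ on }E,\qquad
\CT(\tau)=0\ \text{ a.e.\ on }\C\setminus E.
\end{equation}
The bound on $|\tau|$ shows that $\tau\in M_0(K)$ and $\tau\ll\mu.$ Being analytic
on $\C\setminus K,$ the function $\CT(\tau)$ vanishes everywhere on that set. So
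$\tau\in\Ann$ by (A). We may therefore apply Lemma \ref{Multiplier} to $\tau.$ With
\eqref{TauTransform}, it gives $\CT(f\tau)=\rho(f)\CT(\tau)=\CT(\nu)$ a.e.\ on $E,$
and $\CT(f\tau)=0=\CT(\nu)$ a.e.\ off $E.$ Thus $f\tau=\nu$ by (A), and
\eqref{Quotient} is proved.

Fix a Borel representative of $f$ and let
$\Delta=\{z\in K:~|f(z)|\le 1/(2M)\}.$ For every $\nu\in\Ann,$ \eqref{Quotient} gives
\[
|\nu|(\Delta)=\int_\Delta|f|\,d|\tau|\le\tfrac12|\nu|(\Delta),
\]
so $|\nu|(\Delta)=0.$ By \eqref{HB}, $L^\infty(\mu_\Delta)\subset\rikmu,$ and purity
forces $\mu(\Delta)=0.$ Hence $1/f\in\limu.$ Using \eqref{Quotient} once more, we
find that
\[
\int\frac1f\,d\nu=\int1\,d\tau=0\quad\text{for every }\nu\in\Ann.
\]
By \eqref{HB}, $1/f\in\rikmu.$
\end{proof}

\begin{remark}
For pure $\rikmu,$ Theorem \ref{InvTheorem} applied to $f-c,$ $c\in\C,$ identifies
the spectrum of $f$ in $\rikmu$ with the $\area_E$-essential range of $\rho(f).$
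Since the norm of $\rikmu$ equals the spectral radius,
$\|f\|_{\limu}=\|\rho(f)\|_{L^\infty(\area_E)}.$ The isometry assertion of Chaumat's
theorem \cite{cha74} is thus a consequence of the proof above.
\end{remark}

\end{document}
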